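\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Estimation under total positivity in general dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonparametric estimation of supermodular functions and of totally positive ($\mathrm{MTP}_2$) densities in $d\ge3$ variables, for which minimax rates were previously available only when $d=2$. For a bounded supermodular signal observed with Gaussian noise at the $n$ points of a cubic lattice, the minimax risk is shown to have exact order $n^{-\min\{4/(d+4),\,3/(d+2)\}}$. The least squares estimator attains this rate when $d=3$, and does so up to a logarithm when $d=4$. When $d\ge5$ its worst-case risk is $n^{-2/d}$ up to logarithms, so it is polynomially suboptimal, whereas a linear-time thresholding rule remains nearly optimal. We also find the exact order of the minimax Hellinger risk for $\beta$-H\"older $\mathrm{MTP}_2$ densities, for every $\beta>0$ and $d\ge3$, and in the unresolved bivariate range $\beta<1/2$. This answers two questions of H\"utter, Mao, Rigollet and Robeva.
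\end{abstract}

\section{Introduction}

Total positivity is one of the basic notions of positive dependence. It is the hypothesis of the FKG inequality \cite{FKG,KR}, it appears in auction theory under the name of affiliation \cite{MW}, and it acts as a regulariser in graphical models \cite{Fallat,LUZ}. A positive density $p$ is \emph{multivariate totally positive of order two}, or $\mathrm{MTP}_2$, if $f=\log p$ is \emph{supermodular}, that is,
\[
f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)\qquad\text{for all }x,y.
\]
Supermodular functions are also the standard model of complementarity in economics \cite{Topkis}. On a lattice, their negatives are the Monge arrays of combinatorial optimisation \cite{BKR}. The constraint is silent about additive functions $\sum_if_i(x_i)$, and the statistical question is how much it says about the interactions between variables.

Two models will be studied. In the first, $n=m^d$, and on the lattice $\Lat=\{1,\ldots,m\}^d$ we observe
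\begin{equation}\label{model}
Y_x=\theta_0(x)+\epsilon_x,\qquad x\in\Lat,
\end{equation}
where $\theta_0$ lies in the cone $\cS(\Lat)$ of supermodular arrays and the $\epsilon_x$ are independent standard normal variables. The risk of an estimator is $\cR(\tilde\theta,\theta_0)=n^{-1}\E\|\tilde\theta-\theta_0\|_2^2$. In the second, we observe a sample of size $n$ from a $\beta$-H\"older $\mathrm{MTP}_2$ density on $[0,1]^d$, and the loss is the squared Hellinger distance.

For $d=2$, both models were analysed by H\"utter, Mao, Rigollet and Robeva. They showed in \cite{HMRRa} that least squares is minimax in \eqref{model} up to logarithms, the interaction being estimable at rate $n^{-2/3}$. In \cite{HMRRb} they found the minimax rate for densities, again up to logarithms, when $\beta\ge1/2$; it is $n^{-\min\{2\beta/(2\beta+1),\,2/3\}}$ for $1/2\le\beta\le2$. That paper leaves open the range $\beta<1/2$ and the extension to general dimensions.

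We know of no minimax rates for either model when $d\ge3$. Robeva et al.\ \cite{RSTU} study the existence and computation of the maximum likelihood estimator under total positivity and log-concavity together. Fang, Guntuboyina and Sen \cite{FGS} obtain nearly dimension-free rates under entire monotonicity, which is a much stronger constraint, since it fixes the signs of mixed differences of all orders.

This paper determines both minimax rates for all $d\ge3$, with no logarithmic gap. In \eqref{model}, the rate for bounded signals is $n^{-\gamma_d}$, where
\[
\gamma_d:=\min\Bigl\{\frac4{d+4},\frac3{d+2}\Bigr\}.
\]
The rate for densities is given in Theorem~\ref{T:dens}. Two consequences deserve emphasis.
\begin{enumerate}
\item Up to dimension four, supermodularity is worth two derivatives, as convexity is. In higher dimensions it is worth strictly less. The hardest signals then have a crease along a hyperplane $\sum_ix_i=\text{constant}$, and most of the error is incurred near the crease.
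\item Least squares is polynomially suboptimal exactly when $d\ge5$. This contrasts with isotonic regression, where it is nearly minimax in every dimension \cite{HWCS,Han}.
\end{enumerate}

Our starting point is the method that Han, Wang, Chatterjee and Samworth \cite{HWCS} introduced for isotonic regression. A shape constraint passes to low-dimensional sheets, so complexity can be bounded one sheet at a time, while perturbations along an antichain give lower bounds. A direct transfer is lossy here, because every coordinate sheet carries an unconstrained additive part. We therefore use the method at two levels. Oblique two-dimensional sheets control the number of cubes on which a supermodular function is far from additive, and this yields a sharp entropy bound. Four-dimensional sheets then control the Gaussian complexity in dimensions where the entropy integral gives the wrong answer.

Two further ideas are borrowed. The encoding of a function by an adaptive tree of cubes goes back to \cite{BS,CDDD}. Our lower bound for least squares compares a smooth signal with a nearby signal of lower local complexity, as Kur et al.\ \cite{KGGS} did for convex regression, building on \cite{Chatterjee}; the signal needed here is different from theirs.

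Sections~\ref{S:lattice} and~\ref{S:density} present the results for the two models, and Sections~\ref{S:pl} and~\ref{S:pd} prove them. The geometric lemmas are collected in Section~\ref{S:app}.

\subsection{Notation}

A \emph{box} is a product of bounded closed intervals of $\R$, or of $\mathbb Z$, and $|B|$ is its volume or cardinality. A function on a box is supermodular if and only if each increment in one coordinate is an increasing function of the other coordinates \cite{Topkis}. On a lattice, this means that all mixed second differences are non-negative. The property survives restriction, averaging over some coordinates, increasing changes of the individual coordinates, and the addition of an additive function.

For a box $B=[a,b]$, let
\[
D_i(B;f):=f(b)-f(a_i,b_{-i})-f(b_i,a_{-i})+f(a),\qquad D(B;f):=\sum_{i=1}^dD_i(B;f),
\]
where $(a_i,b_{-i})$ is $b$ with its $i$th coordinate replaced by $a_i$. We call $D$ the \emph{defect}. It is linear in $f$, vanishes on additive functions, and is at most $4d\|f\|_\infty$. For supermodular $f$, each $D_i(B;f)$ is non-negative and increases with $B$.

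The orthogonal projection onto additive functions on $B$ is $P_Bf=\sum_i\bar f_i-(d-1)\bar f$, where $\bar f_i$ averages $f$ over all coordinates but the $i$th, and $\bar f$ is the overall mean. We put $P_B^\perp f=f-P_Bf$, and drop the subscript when $B$ is the whole domain. Let $\cK(B)$ consist of the supermodular $f:B\to[-1,1]$ for which there are increasing $g_1,\ldots,g_d:\R\to[0,1]$ with
\[
|f(x)-f(y)|\le\sum_{i=1}^d|g_i(x_i)-g_i(y_i)|\qquad(x,y\in B),
\]
and write $\cK_d=\cK([0,1]^d)$. This class is stable under restriction and under averaging over coordinates.

On a lattice box, $\langle\cdot,\cdot\rangle_B$ and $\|\cdot\|_B$ are the Euclidean inner product and norm. Covering numbers $N(\delta,\cdot)$ always refer to $L_2$ of the uniform probability measure. The norm of $C^\beta$ controls derivatives up to order $\lceil\beta\rceil-1$ and the H\"older seminorm of the highest ones. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $d$ and on the H\"older parameters, and $n$ is taken sufficiently large. Finally, $\log_+x=\log(x\vee e)$.

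\section{Supermodular regression on a lattice}\label{S:lattice}

Throughout this section $d\ge3$ and $\Theta=\{\theta\in\cS(\Lat):\|\theta\|_\infty\le1\}$. The upper bounds use boundedness only through $D(\Lat;\theta_0)$, so they still hold if an arbitrary additive array is added to the signal.

\subsection{The minimax rate}

\begin{thm}\label{T:minimax}
We have $\ \inf_{\tilde\theta}\sup_{\theta_0\in\Theta}\cR(\tilde\theta,\theta_0)\asymp n^{-\gamma_d}$.
\end{thm}

The exponent $4/(d+4)$ arises from perturbing a quadratic throughout the cube. The exponent $3/(d+2)$ arises from perturbing a creased function along an antichain of small cubes. The estimator used in the proof searches over a net, but a practical one loses only logarithms.

\begin{prop}\label{P:haar}
Let $m$ be a power of two. Let $\tilde\theta^{\mathrm H}$ be obtained by soft thresholding, at level $(2\log n)^{1/2}$, the coefficients of $Y$ in the $d$-fold tensor product of the orthonormal Haar basis of $\R^m$. Then
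\[
\sup_{\theta_0\in\Theta}\cR(\tilde\theta^{\mathrm H},\theta_0)\lesssim n^{-\gamma_d}\log^{d+1}n.
\]
\end{prop}

\subsection{The least squares estimator}

Let $\hat\theta$ be the Euclidean projection of $Y$ onto $\cS(\Lat)$. It requires no tuning and no bound on the signal.

\begin{thm}\label{T:upper}
We have
\[
\sup_{\theta_0\in\Theta}\cR(\hat\theta,\theta_0)\lesssim\begin{cases}n^{-4/7}&\text{if }d=3,\\ n^{-2/d}\log n&\text{if }d\ge4.\end{cases}
\]
\end{thm}

This matches Theorem~\ref{T:minimax} when $d=3$, and up to a logarithm when $d=4$. For $d\ge5$ we have $2/d<\gamma_d$, and the next result shows that the loss is real.

\begin{thm}\label{T:lower}
If $d\ge5$, then $\ \sup_{\theta_0\in\Theta}\cR(\hat\theta,\theta_0)\gtrsim n^{-2/d}\log^{-6}n$.
\end{thm}

We do not claim that the powers of $\log n$ in these two theorems are optimal.

\section{Density estimation}\label{S:density}

Let $\mathcal D_d(\beta,L)$ be the set of $\mathrm{MTP}_2$ densities $p$ on $[0,1]^d$ with $\|\log p\|_{C^\beta}\le L$. Up to a change of constants, these are the $\beta$-H\"older $\mathrm{MTP}_2$ densities that are bounded away from zero and infinity, as in \cite{HMRRb}. With $b=\max(\beta,1)$, put
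\[
\gamma(d,\beta):=\begin{cases}\displaystyle\min\Bigl\{\frac{2\beta}{2\beta+1},\ \frac4{d+4},\ \frac{b+2}{d+2b}\Bigr\}&\text{if }0<\beta\le2,\\[3mm]\displaystyle\frac{2\beta}{2\beta+d}&\text{if }\beta>2.\end{cases}
\]

\begin{thm}\label{T:dens}
Let $L>0$, and suppose that either $d\ge3$ and $\beta>0$, or $d=2$ and $0<\beta\le2/3$. For estimators based on $n$ independent observations from $p$,
\[
\inf_{\tilde p}\sup_{p\in\mathcal D_d(\beta,L)}\E\int\bigl(\sqrt{\tilde p}-\sqrt p\bigr)^2\asymp n^{-\gamma(d,\beta)}.
\]
\end{thm}

Without the shape constraint the exponent is $2\beta/(2\beta+d)$, so total positivity gives a polynomial improvement precisely when $\beta<2$. For very rough densities the first term of the minimum is active, and the $d$-dimensional problem is no harder than a univariate one. For $d\le4$ the third term can be omitted. For $d\ge5$ it replaces the second: smoothness beyond Lipschitz continuity then helps, because it limits how sharp a crease can be.

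\section{Proofs of results in Section~\ref{S:lattice}}\label{S:pl}

The upper bounds rest on an entropy estimate. For $b\in[1,2]$, let $\cH_{d,b}$ be the set of functions $P^\perp f$, where $f$ is continuous and supermodular on $[0,1]^d$ and
\begin{equation}\label{defect}
D(I;f)\le r^b\quad\text{for every cube $I\subseteq[0,1]^d$ of side $r$}.
\end{equation}
Define
\[
\rho_d(b):=\max\Bigl\{\frac d2,\frac{2(d+b-2)}{b+2}\Bigr\},\qquad q_d(b):=\frac{2\rho_d(b)}{2+\rho_d(b)}.
\]
Thus $q_3(b)=6/7$, while $q_d(b)=2(d+b-2)/(d+2b)$ for $d\ge4$. Also $2/(2+\rho_d(1))=\gamma_d$.

\begin{prop}\label{P:entropy}
For $d\ge3$, $b\in[1,2]$ and $\delta\in(0,1]$,
\[
\log N(\delta,\cH_{d,b})\lesssim\delta^{-\rho_d(b)}\qquad\text{and}\qquad\log N(\delta,\cK_d)\lesssim\delta^{-\rho_d(1)}.
\]
\end{prop}

\begin{proof}
We use the fact that univariate functions with supremum norm and total variation at most $1$ have entropy $O(1/\delta)$ \cite[Theorem~2.7.5]{VW}.

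\emph{The class $\cH_{d,b}$.} Let $f$ satisfy \eqref{defect} and write $q=q_d(b)\in(2/3,2)$. Let $\Pi_k$ be the projection onto functions that are additive on each dyadic cube of side $2^{-k}$. These spaces increase with $k$, and $\|f-\Pi_kf\|_\infty\le2^{-kb}$ by Lemma~\ref{L:structure}. Hence
\[
P^\perp f=\sum_If_I,\qquad f_I:=(\Pi_{k+1}f-\Pi_kf)\mathbf 1_I\quad\text{for $I$ dyadic of side $2^{-k}$}.
\]
The $f_I$ lie in mutually orthogonal subspaces of $L_2$ that do not depend on $f$.

Put $\omega_I=D(I;f)|I|^{1/2}$. On each child $J$ of $I$ we have $f_I=P_JP_I^\perp f$. By Lemma~\ref{L:structure}, $\|f_I\|_2\le\omega_I$, and on $J$ the function $f_I$ is a sum of $d$ univariate functions whose supremum norms and variations are $O(D(I;f))$. So, for $0<\delta'\le\omega$, the set of all $f_I$ arising from functions with $\omega_I\le\omega$ contains a $\delta'$-net of itself of log-cardinality $O(\omega/\delta')$.

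Fix $\eta\in(0,1]$. The cubes with $\omega_I\ge\eta$ form a rooted subtree $\mathcal T$ of the dyadic tree. Give $I\in\mathcal T$ the integer label $s_I\ge0$ with $2^{s_I}\eta\le\omega_I<2^{s_I+1}\eta$. By Lemma~\ref{L:count}, at most $O((2^s\eta)^{-q})$ cubes have label $s$. As $2/3<q<2$, the same lemma gives
\begin{equation}\label{sums}
\sum_{I\in\mathcal T}2^{2s_I/3}\lesssim\eta^{-q},\qquad\sum_{I\notin\mathcal T}\omega_I^2\lesssim\eta^{2-q}.
\end{equation}
A labelled tree can be described by $O(\sum_I(1+s_I))$ bits, so there are $\exp(O(\eta^{-q}))$ possibilities.

For $I\in\mathcal T$, replace $f_I$ by a net point within distance $2^{s_I/3}\eta$, which takes $O(2^{2s_I/3})$ bits. For $I\notin\mathcal T$, replace $f_I$ by zero. By orthogonality and \eqref{sums}, the squared error is $O(\eta^{2-q})$, and the total number of bits is $O(\eta^{-q})$. Since $2q/(2-q)=\rho_d(b)$, the first claim follows.

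\emph{The class $\cK_d$.} Let $f\in\cK_d$, with associated functions $g_i$, and set $u_i(t)=(t+g_i(t))/2$. Each $u_i$ is strictly increasing. Therefore $f=F\circ u$, where $u=(u_1,\ldots,u_d)$ and $F$ is supermodular and $2$-Lipschitz for the $\ell_1$ norm on the product of the ranges of the $u_i$.

Extend $F$ to $[0,1]^d$ one coordinate at a time: by continuity to the closure of the range, linearly across its gaps, and as a constant beyond its ends. These operations preserve supermodularity, the Lipschitz bound and the bound $|F|\le1$. Then $P^\perp F\in4d\,\cH_{d,1}$, and $PF$ is a sum of bounded univariate Lipschitz functions. The possible $F$ therefore have a $\delta$-net of log-cardinality $O(\delta^{-\rho_d(1)})$. Take also a $\delta$-net of the increasing functions $[0,1]\to[0,1]$, consisting of such functions.

Let $\tilde F$ and $\tilde g_i$ be the nearest net points, and define $\tilde u$ from the $\tilde g_i$. The image of Lebesgue measure under $\tilde u$ has density at most $2^d$, so
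\[
\|f-\tilde F\circ\tilde u\|_2\le\|F\circ u-F\circ\tilde u\|_2+\|(F-\tilde F)\circ\tilde u\|_2\le(d+2^{d/2})\delta.\qedhere
\]
\end{proof}

Viewing arrays as step functions embeds $\cK(R)$ isometrically in $\cK_d$, for any lattice box $R$. The second bound therefore holds for $\cK(R)$ too, whatever its side lengths.

\begin{proof}[Proof of Theorem~\ref{T:minimax}]
By Lemma~\ref{L:structure}, $P^\perp\Theta\subseteq4d\,\cK(\Lat)$. Let $\mathcal N\subseteq P^\perp\Theta$ be a minimal $\delta$-net, let $\hat\psi$ minimise $\|Y-\psi\|_2$ over $\psi\in\mathcal N$, and set $\tilde\theta=PY+\hat\psi$. The standard bound for least squares over a finite set \cite[Chapter~4]{Massart} gives $\E\|\hat\psi-P^\perp\theta_0\|_2^2\lesssim n\delta^2+\log(2|\mathcal N|)$. Hence
\[
\cR(\tilde\theta,\theta_0)\lesssim m/n+\delta^2+\delta^{-\rho_d(1)}/n.
\]
Taking $\delta^2=n^{-\gamma_d}$ proves the upper bound, because $m/n\le n^{-2/3}\le n^{-\gamma_d}$.

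For the lower bound, let $b\in\{1,2\}$ and apply Lemma~\ref{L:bumps} with $M=\lceil n^{1/(d+2b)}\rceil$. For small $c>0$, the arrays $\theta_\tau(x)=cf_\tau(x/m)$ lie in $\Theta$. Since $m/M\to\infty$, Riemann sum approximation shows that $\|\theta_\tau-\theta_{\tau'}\|_2^2\asymp c^2d_{\mathrm H}(\tau,\tau')$, where $d_{\mathrm H}$ is the Hamming distance. For $c$ a small constant, the Varshamov--Gilbert bound and Fano's inequality \cite[Chapter~2]{Tsybakov} give a minimax risk of order at least $|\mathcal V|/n\gtrsim n^{-(b+2)/(d+2b)}$. The two values of $b$ give the two terms in $\gamma_d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:haar}]
Let $c_1,\ldots,c_n$ be the coefficients of $n^{-1/2}\theta_0$. By the oracle inequality of Donoho and Johnstone \cite{DJ}, the risk is at most $(2\log n+1)\{n^{-1}+\sum_l\min(c_l^2,n^{-1})\}$. Call a coordinate \emph{active} for a basis vector if the corresponding factor is non-constant. At most $dm$ basis vectors have fewer than two active coordinates, and their contribution is negligible.

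The other vectors fall into $O(\log^dn)$ types, according to their active coordinates and their levels $j_1,\ldots,j_d$, where $j_i=0$ if $i$ is inactive. A type comprises $z^d$ vectors, where $z^d=2^{j_1+\cdots+j_d}$. They are supported on disjoint boxes $I=\prod_iI_i$, and have coefficients $z^{-d/2}a_I$, where $a_I$ is a signed average of $\theta_0$ over $I$.

If $i$ and $k$ are active, then $|a_I|$ is at most the mixed increment of $\theta_0$ over $I_i\times I_k$, averaged over the other coordinates of $I$. This has two consequences.
\begin{itemize}
\item For each active $i$, $|a_I|$ is at most $D_i$ of the slab $\{x\in\Lat:x_i\in I_i\}$. These quantities sum to at most $4$ over $I_i$, so $|a_I|\ge a$ is possible for at most $4/a$ intervals $I_i$.
\item If the intervals other than $I_i$ and $I_k$ are fixed, then $\sum|a_I|\le4$. Such a sheet therefore holds at most $4/a$ boxes with $|a_I|\ge a$.
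\end{itemize}
Choose $i,k$ to be the active coordinates of highest level, so that there are at most $z^{d-2}$ sheets. With $a=\lambda z^{d/2}$, the number of coefficients of this type with modulus at least $\lambda$ is, up to a constant, at most
\[
\min\{z^d,\ a^{-1}z^{d-2},\ a^{-(d-1)}\}\le\lambda^{-q_d(1)}.
\]
Here we used the first two terms if $d=3$, and the last two if $d\ge4$. Each type thus contributes $O(n^{q_d(1)/2-1})=O(n^{-\gamma_d})$ to the sum.
\end{proof}

The entropy integral of $\cK_d$ diverges logarithmically at $d=4$ and polynomially beyond. The next bound is the analogue of the sheet decomposition of \cite{HWCS}, with four in the role of two.

\begin{prop}\label{P:width}
Let $R$ be a lattice box of dimension $d\ge4$, and let $Z_R=\sup_{\psi\in\cK(R)}\langle\epsilon,\psi\rangle_R$. Then $(\E Z_R^2)^{1/2}\lesssim|R|^{1-2/d}\log_+|R|$.
\end{prop}

\begin{proof}
Partition $R$ into four-dimensional sheets $S$ parallel to its four longest sides, so that $|S|\ge|R|^{4/d}$. Members of $\cK(R)$ restrict to members of $\cK(S)$, whence $Z_R\le\sum_SZ_S$. By Proposition~\ref{P:entropy} in dimension four, and Dudley's bound truncated at $\delta=|S|^{-1/2}$,
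\[
\E Z_S\lesssim\delta|S|+|S|^{1/2}\int_\delta^2\frac{du}u\lesssim|S|^{1/2}\log_+|S|.
\]
Sum over the $|R|/|S|$ sheets, and note that $\operatorname{Var}Z_R\le|R|$ by the Gaussian Poincar\'e inequality.
\end{proof}

For a lattice box $B$, a signal $\theta_0\in\cS(B)$ and $c>0$, define
\[
\Gamma_c(B,\theta_0):=\E\sup_{\theta\in\cS(B)}\bigl\{\langle\epsilon,\theta-\theta_0\rangle_B-c\|\theta-\theta_0\|_B^2\bigr\}.
\]

\begin{prop}\label{P:gamma}
Suppose that all sides of $B$ have at most $\ell$ points, where $\ell\ge2$, and that $D(B;\theta_0)\le V$. Then
\[
\Gamma_{1/4}(B,\theta_0)\lesssim\begin{cases}V^{6/7}\ell^{9/7}+\ell\log^6\ell&\text{if }d=3,\\V\ell^{d-2}\log\ell+(\ell+\ell^{d-4})\log^{2d+2}\ell&\text{if }d\ge4.\end{cases}
\]
\end{prop}

\begin{proof}
Let $W(t)$ be the supremum of $\langle\epsilon,h\rangle_B$ over all $h=\theta-\theta_0$ with $\theta\in\cS(B)$ and $\|h\|_B\le t$. Partition $B$ into boxes $R$ as in Lemma~\ref{L:whitney}(ii). On each of them,
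\begin{equation}\label{split}
\langle\epsilon,h\rangle_R=\langle P_R\epsilon,h\rangle_R+\langle\epsilon,P_R^\perp\theta\rangle_R-\langle\epsilon,P_R^\perp\theta_0\rangle_R.
\end{equation}
The first term is at most $t\|P_R\epsilon\|_R$, which has mean $O(t\ell^{1/2})$. The last term is centred and does not involve $\theta$. By Lemmas~\ref{L:structure} and~\ref{L:whitney}(i), $P_R^\perp\theta\in V_R\,\cK(R)$, where $V_R=V+4dt|R|^{-1/2}$.

If $d\ge4$, Proposition~\ref{P:width} and summation over $R$ give
\[
\E W(t)\lesssim t\ell^{1/2}\log^d\ell+V\ell^{d-2}\log\ell+t\ell^{d/2-2}\log^{d+1}\ell.
\]
If $d=3$, we also use $\|P_R^\perp h\|_R\le t$. By Dudley's bound, the last two terms of \eqref{split} together have expected supremum of order at most
\[
|R|^{1/2}\int_0^{t|R|^{-1/2}}(V_R/u)^{3/4}\,du\lesssim V^{3/4}|R|^{3/8}t^{1/4}+t.
\]
Hence $\E W(t)\lesssim t\ell^{1/2}\log^3\ell+V^{3/4}\ell^{9/8}t^{1/4}$.

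In both cases $\E W(t_*)\lesssim t_*^2$, where $t_*^2$ is the bound claimed. As $W$ is increasing and concave with $W(0)=0$, we have $W(t)\le W(t_*)(1+t/t_*)$ for all $t$. Therefore
\[
\sup_{t\ge0}\{W(t)-t^2/4\}\le W(t_*)+W(t_*)^2/t_*^2.
\]
Take expectations and use $\operatorname{Var}W(t_*)\le t_*^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
The projection inequality $\|\hat\theta-\theta_0\|_2^2\le\langle\epsilon,\hat\theta-\theta_0\rangle$ gives $n\cR(\hat\theta,\theta_0)\le2\Gamma_{1/4}(\Lat,\theta_0)$. Apply Proposition~\ref{P:gamma} with $\ell=m$ and $V=4d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Write $\Gamma(\theta_0)=\Gamma_{1/2}(\Lat,\theta_0)$. Then
\[
2\Gamma(\theta_0)=n-\E\operatorname{dist}^2\bigl(\theta_0+\epsilon,\cS(\Lat)\bigr),
\]
and the right-hand side has gradient $2\E(\hat\theta-\theta_0)$. As $\Theta$ is convex, any $\theta^0,\theta^1\in\Theta$ satisfy
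\begin{equation}\label{lip}
\{\Gamma(\theta^1)-\Gamma(\theta^0)\}^2\le n\|\theta^1-\theta^0\|_2^2\,\sup_{\theta_0\in\Theta}\cR(\hat\theta,\theta_0).
\end{equation}
We construct two close signals with different values of $\Gamma$. In $\theta^1$ all pairs of variables interact everywhere, whereas in $\theta^0$ different pairs mostly interact in different places.

\emph{Step 1: the signals.} Let $A\ge1$ be a constant to be chosen, and put
\[
s=(dm)^{-2},\qquad K=\lceil A\log m\rceil,\qquad\ell=\lceil(Am\log m)^{1/2}\rceil.
\]
Give the integer $u$ the colour $\chi(u)=\lceil u/\ell\rceil\bmod K$. Let $g(u,v)$ be $K$ times the number of pairs $(u',v')$ with $1\le u'\le u$, $1\le v'\le v$ and $\chi(u')=\chi(v')$. Define
\[
\theta^1(x)=s\sum_{i<j}x_ix_j,\qquad\theta^0(x)=s\sum_{i<j}g(x_i,x_j).
\]
Both are supermodular. The kernel $K\mathbf 1\{\chi(u')=\chi(v')\}-1$ sums to zero over any $K\ell$ consecutive values of either argument. Hence $|g(u,v)-uv|\le2K^2\ell^2$, and
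\begin{equation}\label{close}
\|\theta^1-\theta^0\|_2^2\lesssim ns^2K^4\ell^4.
\end{equation}
In particular, both signals lie in $\Theta$ for large $n$.

All mixed second differences of $\theta^1$ equal $s$. So $\theta^1+(s/4)\operatorname{sgn}\epsilon$ is supermodular, and $\Gamma(\theta^1)\ge ns/8$.

\emph{Step 2: reduction to cells.} Partition $\Lat$ into cells $Q$ on which every $\lceil x_i/\ell\rceil$ is constant. Call $Q$ \emph{interior} if it is a full cube of side $\ell$ and its triple $Q^+$ lies in $\Lat$. The defect of $\theta^0$ on any cell, and on the triple of any interior cell, is at most some $V\asymp Ks\ell^2$.

With $h=\theta-\theta^0$ and $c=3^{-d}/4$, define for interior cells
\[
T_Q=\sup_{\theta\in\cS(\Lat)}\bigl\{\langle\epsilon,h\rangle_Q-c\|h\|_{Q^+}^2\bigr\}.
\]
Each point lies in at most $3^d$ triples, so
\[
\Gamma(\theta^0)\le\sum_{Q\text{ interior}}\E T_Q+\sum_{Q\text{ not interior}}\Gamma_{1/4}(Q,\theta^0).
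\]
The second sum has $O((m/\ell)^{d-1})$ terms. By Proposition~\ref{P:gamma} and $\ell^{-4}\lesssim s$, each is at most $s\ell^d$ times a power of $\log m$. That sum is therefore $o(ns)$.

For an interior cell, \eqref{split} and Lemmas~\ref{L:structure} and~\ref{L:whitney}(i) show that $\langle\epsilon,h\rangle_Q$ is at most
\[
VZ_Q+\bigl(\|P_Q\epsilon\|_Q+4d\ell^{-d/2}Z_Q\bigr)\|h\|_{Q^+}
\]
plus a centred variable not involving $\theta$. Maximising over $\|h\|_{Q^+}$ and applying Proposition~\ref{P:width}, we obtain
\begin{equation}\label{bad}
\E T_Q\lesssim Ks\ell^d\log m+\ell^{d-4}\log^2m.
\end{equation}

\emph{Step 3: a better bound on most cells.} Call a pair $\{i,j\}$ \emph{near} on $Q$ if the colours of $x_i$ and $x_j$ on $Q$ are within cyclic distance two. Two distinct pairs constrain two colours given the others, so the proportion of cells with two or more near pairs is $O(K^{-2})$.

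Let $Q$ be an interior cell with at most one near pair. After relabelling, we may assume that any near pair contains the coordinate $1$. Cut $Q$ into $\ell$ slices $S$ by fixing $x_1$. Then $\theta^0$ is additive on each $S^+$, and the $S^+$ are disjoint subsets of $Q^+$.

Put $\psi=P_Q^\perp\theta$, and let $\bar\psi_{1j}$ be its average over all coordinates except $1$ and $j$. As $P_Q\psi=0$, on each slice we have
\[
\psi=P_S^\perp\theta+\sum_{j=2}^d\bar\psi_{1j}.
\]
By Lemmas~\ref{L:structure} and~\ref{L:whitney}(i),
\[
P_S^\perp\theta\in4d\ell^{-(d-1)/2}\|h\|_{S^+}\,\cK(S),\qquad\bar\psi_{1j}\in\bigl(V+4d\ell^{-d/2}\|h\|_{Q^+}\bigr)\cK(Q).
\]
Let $Z'$ be the sum over $j\ge2$ of the suprema of $\langle\epsilon,\cdot\rangle_Q$ over members of $\cK(Q)$ that depend only on $(x_1,x_j)$. Such arrays embed in $\cK_3$, so they have entropy $O(\delta^{-3/2})$, and $\E Z'^2\lesssim\ell^d$. Since $d-1\ge4$, Proposition~\ref{P:width} gives $\E Z_S^2\lesssim\ell^{2(d-3)}\log^2m$.

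By \eqref{split} and the Cauchy--Schwarz inequality, $\langle\epsilon,h\rangle_Q$ is at most $VZ'+\Xi\|h\|_{Q^+}$ plus a centred variable not involving $\theta$, where
\[
\Xi=\|P_Q\epsilon\|_Q+4d\ell^{-(d-1)/2}\Bigl(\sum_SZ_S^2\Bigr)^{1/2}+4d\ell^{-d/2}Z'.
\]
It follows that
\begin{equation}\label{good}
\E T_Q\lesssim V\E Z'+\E\Xi^2\lesssim Ks\ell^{2+d/2}+\ell^{d-4}\log^2m.
\end{equation}

\emph{Step 4: conclusion.} Adding \eqref{bad} and \eqref{good} over the respective cells gives, with a constant independent of $A$,
\[
\Gamma(\theta^0)\lesssim ns\Bigl(\frac{\log m}K+\frac{\log^2m}{s\ell^4}+K\ell^{2-d/2}+o(1)\Bigr)\lesssim ns\bigl(A^{-1}+o(1)\bigr),
\]
because $d\ge5$. Fix $A$ so large that $\Gamma(\theta^0)\le ns/16$ for large $n$. By \eqref{lip} and \eqref{close}, the worst-case risk is then of order at least $K^{-4}\ell^{-4}\asymp m^{-2}\log^{-6}m$.
\end{proof}

\section{Proof of the result in Section~\ref{S:density}}\label{S:pd}

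\begin{proof}[Proof of Theorem~\ref{T:dens}]
For densities $p\propto e^f$ and $p'\propto e^{f'}$ with $f$ and $f'$ uniformly bounded,
\begin{equation}\label{equiv}
\int\bigl(\sqrt p-\sqrt{p'}\bigr)^2\asymp\mathrm{KL}(p,p')\asymp\inf_{t\in\R}\|f-f'-t\|_2^2.
\end{equation}
Indeed, the left-hand side is comparable to $\|\log p-\log p'\|_2^2$ and is at most $\mathrm{KL}(p,p')$. The latter is a weighted integral of the variances of $f-f'$ along the exponential family joining $p$ to $p'$.

\emph{Upper bound.} Suppose that every density in a class is within Kullback--Leibler divergence $\delta^2$ of one of $N$ fixed densities. Then there is an estimator whose Kullback--Leibler risk, and hence squared Hellinger risk, is at most $\delta^2+n^{-1}\log N$ \cite{YB}. By \eqref{equiv}, an entropy bound $O(\delta^{-\kappa})$ for the functions $f=\log p$ therefore yields the rate $n^{-2/(2+\kappa)}$. Recall that a ball of $C^\beta([0,1]^k)$ has entropy $O(\delta^{-k/\beta})$ \cite[Theorem~2.7.1]{VW}. This settles the case $\beta>2$.

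For $\beta\le2$, write $f=Pf+P^\perp f$. The first part is a sum of $d$ univariate H\"older functions, so it has entropy $O(\delta^{-1/\beta})$. The second part is handled as follows.
\begin{itemize}
\item If $\beta\le1$, then $P^\perp f\in4dL\,\cK_d$ by Lemma~\ref{L:structure}.
\item If $1<\beta\le2$, then subtracting an affine Taylor polynomial shows that $D(I;f)\lesssim r^\beta$ on cubes of side $r$. So $P^\perp f$ lies in a fixed multiple of $\cH_{d,\beta}$.
\end{itemize}
For $d\ge3$, Proposition~\ref{P:entropy} thus allows $\kappa=\max\{1/\beta,\rho_d(b)\}$ with $b=\max(\beta,1)$, and then $2/(2+\kappa)=\gamma(d,\beta)$. For $d=2$, the class $\cK_2$ embeds in $\cK_3$, so we may take $\kappa=\max\{1/\beta,3/2\}$. This equals $1/\beta$ when $\beta\le2/3$.

\emph{Lower bound.} Every positive density that depends only on $x_1$ is $\mathrm{MTP}_2$. The classical univariate bound \cite[Chapter~2]{Tsybakov} therefore gives the order $n^{-2\beta/(2\beta+1)}$.

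Next take any $b\ge\max(\beta,1)$, and apply Lemma~\ref{L:bumps} with $M=\lceil n^{1/(d+2b)}\rceil$. For small $c>0$, the densities $p_\tau\propto\exp(cf_\tau)$ lie in $\mathcal D_d(\beta,L)$. Since $\int\varphi=0$, all three quantities in \eqref{equiv} are of order $c^2d_{\mathrm H}(\tau,\tau')/n$ for the pair $p_\tau,p_{\tau'}$. The Varshamov--Gilbert bound and Fano's inequality give a minimax risk of order at least $|\mathcal V|/n$. This is of order at least $n^{-(b+2)/(d+2b)}$ if $b\le2$, and $n^{-2b/(d+2b)}$ if $b\ge2$. For $\beta\le2$, use both $b=2$ and $b=\max(\beta,1)$. For $\beta>2$, use $b=\beta$.
\end{proof}

\section{Appendix: proofs of ancillary results}\label{S:app}

The first lemma shows that the defect controls the whole non-additive part of a supermodular function.

\begin{lemma}\label{L:structure}
If $f$ is supermodular on a box $B$, and continuous when $B$ is not a lattice box, then $P_B^\perp f\in D(B;f)\,\cK(B)$.
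\end{lemma}

\begin{proof}
Write $B=[a,b]$, and let $\mu_i(t)$ be $D_i$ of the box obtained by replacing $b_i$ with $t$. Then $\mu_i$ increases from $0$ to $D_i(B;f)$. For $t\le t'$, the increment $f(t',y)-f(t,y)$ in coordinate $i$ lies between its values at $y=a_{-i}$ and $y=b_{-i}$, and these differ by $\mu_i(t')-\mu_i(t)$. The corresponding increment of $P_Bf$ is the average of these increments over $y$, so it lies in the same interval. Hence
\[
|P_B^\perp f(x)-P_B^\perp f(x')|\le\sum_i|\mu_i(x_i)-\mu_i(x_i')|.
\]
Finally, $P_B^\perp f$ is supermodular with mean zero, so it is bounded in modulus by $D(B;f)$.
\end{proof}

Next comes the decomposition into two-dimensional sheets. We write $3I$ for the cube concentric with $I$ and with three times its side, and define $7I$ similarly.

\begin{lemma}\label{L:sheets}
Let $d\ge3$ and let $f$ be supermodular on $[0,1]^d$. If finitely many cubes $I\subseteq[0,1]^d$, of sides $r_I$, are such that the $3I$ have disjoint interiors, then
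\[
\sum_Ir_I^{d-2}D(I;f)\le2^{d-2}D([0,1]^d;f).
\]
\end{lemma}

\begin{proof}
It is enough to prove this with $D_1$ in place of $D$. Extend $f$ to $\R^d$ by projecting each coordinate onto $[0,1]$. For $z=(z_3,\ldots,z_d)\in[-1,1]^{d-2}$, consider the oblique sheet
\[
f_z(u,t)=f(u,\,t,\,z_3+t,\ldots,z_d+t).
\]
This is a supermodular function of two variables. Its mixed increments over rectangles with disjoint interiors are non-negative, and they sum to at most $D_1([0,1]^d;f)$.

Let $I=\prod_i[a_i,a_i+r]$ be one of the cubes. Suppose that $z_j+a_2\in[a_j,a_j+r]$ for all $j\ge3$, which holds on a set of $z$ of measure $r^{d-2}$. The last $d-1$ arguments of $f$ then lie below the lowest corner of $I$ when $t=a_2-r$, and above its highest corner when $t=a_2+r$. So the mixed increment of $f_z$ over $[a_1,a_1+r]\times[a_2-r,a_2+r]$ is at least $D_1(I;f)$. The interior of this rectangle maps into the interior of $3I$, so different cubes give rectangles with disjoint interiors. Sum over $I$ and integrate over $z$.
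\end{proof}

\begin{lemma}\label{L:count}
Let $d\ge3$ and $b\in[1,2]$, and let $f$ be supermodular and satisfy \eqref{defect}. The number $\nu(\lambda)$ of dyadic cubes with $\omega_I=D(I;f)|I|^{1/2}\ge\lambda$ satisfies $\nu(\lambda)\lesssim\lambda^{-q_d(b)}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
We have $\nu(\lambda)=0$ for $\lambda>1$, so let $\lambda\le1$. The dyadic cubes of side $2^{-k}$ split into $3^d$ families to which Lemma~\ref{L:sheets} applies, so their defects sum to $O(2^{k(d-2)})$. The number of them with $\omega_I\ge\lambda$ is therefore of order at most
\[
\min\{2^{kd},\ \lambda^{-1}2^{k(d-4)/2}\}.
\]
By \eqref{defect}, it is zero when $2^{k(b+d/2)}>1/\lambda$. Summing over $k$ gives $O(\lambda^{-6/7})$ for $d=3$, and $O(\lambda^{-1-(d-4)/(d+2b)})$ for $d\ge5$, as required.

For $d=4$ this summation would lose a logarithm, so we argue differently. Now $\omega_I=r_I^2D(I;f)$, so $\omega$ grows by a factor of at least four from a cube to its parent. Go through the finitely many cubes with $\omega_I\ge\lambda$ in order of increasing size. Select a cube if the interior of its triple misses the triples of those already selected. By Lemma~\ref{L:sheets}, $O(1/\lambda)$ cubes are selected.

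For every cube $I$ that is counted, $3I$ meets $3I_0$ for some selected $I_0$ of side $2^{-j}r_I$, with $j\ge0$. The case $j<7$ accounts for $O(1/\lambda)$ cubes. If $j\ge7$, then $I_0\subseteq7I$, and its ancestor $I'\subseteq7I$ of side $r_I$ satisfies $\omega_{I'}\ge4^7\lambda$. Each such $I'$ arises from at most $7^4$ cubes $I$. Thus
\[
\lambda\nu(\lambda)\le C+7^44^{-7}\,(4^7\lambda)\,\nu(4^7\lambda).
\]
As $7^44^{-7}<1/2$, iteration gives $\lambda\nu(\lambda)\le2C$.
\end{proof}

For a lattice box $R$, let $R^+$ be obtained by tripling, about its centre, each side that has more than one point. The next lemma allows us to work with the unbounded cone.

\begin{lemma}\label{L:whitney}
Let $B$ be a lattice box whose sides have at most $\ell$ points, where $\ell\ge2$.
\begin{enumerate}
\item[(i)] If $R^+\subseteq B$ and $\theta,\theta_0\in\cS(B)$, then
\[
D(R;\theta)\le D(R^+;\theta_0)+4d|R|^{-1/2}\|\theta-\theta_0\|_{R^+}.
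\]
\item[(ii)] $B$ can be partitioned into $O(\log^d\ell)$ boxes $R$ with $R^+\subseteq B$, in such a way that $\sum_R|R|^\alpha\lesssim\ell^{d\alpha}$ for every fixed $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each tripled side, draw $a_i$ and $b_i$ independently and uniformly from its lower and upper thirds. For each other side, let $a_i=b_i$ be its only point. Then $R\subseteq[a,b]\subseteq R^+$, so
\[
D(R;\theta)\le D(R^+;\theta_0)+D([a,b];\theta-\theta_0).
\]
The last term is a signed sum of $4d$ values of $\theta-\theta_0$, each taken at a point uniformly distributed on a translate of $R$ inside $R^+$. Take expectations and apply the Cauchy--Schwarz inequality.

(ii) Partition each side of $B$ into the maximal dyadic intervals $J$ for which $J^+$ lies in that side; singletons always have this property. The parent of a maximal $J$ does not have it, so $J$ lies within $O(|J|)$ of an end of the side. Each length therefore occurs $O(1)$ times. Take products of these intervals.
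\end{proof}

Our last lemma supplies the hypotheses for both minimax lower bounds. For $b<2$, the perturbed cubes lie on equally spaced antichains.

\begin{lemma}\label{L:bumps}
Let $d\ge2$ and $b\ge1$. Fix a non-zero smooth $\varphi$ with compact support in $(-1,0)^d$, such that $\int\varphi=0$ and all second derivatives of $\varphi$ are bounded in modulus by $1$. For every $M\in\mathbb N$ there are a set $\mathcal V\subseteq\{1,\ldots,M\}^d$ with $|\mathcal V|\ge M^{d-(2-b)_+}/2$ and a function $G$ such that, for all $\tau\in\{-1,1\}^{\mathcal V}$,
\[
f_\tau(x)=G(x_1+\cdots+x_d)+M^{-b}\sum_{v\in\mathcal V}\tau_v\,\varphi(Mx-v)
\]
is supermodular on $[0,1]^d$ and satisfies $\|f_\tau\|_{C^b}\lesssim1$.
\end{lemma}

\begin{proof}
Write $r=1/M$. The bumps have disjoint supports, so their sum has bounded $C^b$ norm and second derivatives of modulus at most $r^{b-2}$. If $b\ge2$, take $G(t)=t^2/2$ and let $\mathcal V$ contain every index.

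If $b<2$, put $k=\lceil M^{2-b}\rceil$. Choose a residue $j_0$ such that $\mathcal V=\{v:\sum_iv_i\equiv j_0\bmod k\}$ has at least $M^d/k$ elements. Let $E$ be the union of the intervals $[(j-d)r,jr]$ over $j\equiv j_0\bmod k$. Define $G$ by $G(0)=G'(0)=0$ and $G''=r^{b-2}\mathbf 1_E$. On the support of every bump we have $\sum_ix_i\in E$. Hence $f_\tau$ has a Lipschitz gradient and almost everywhere non-negative mixed second derivatives, so it is supermodular.

An interval of length $t\le d$ meets $E$ in a set of measure $O(\min\{t,\,r+t/k\})$. The increment of $G'$ over it is therefore of order at most
\[
\min\{r^{b-2}t,\ r^{b-1}+t\}\lesssim t^{b-1},
\]
and so $G$ has bounded $C^b$ norm on $[0,d]$.
\end{proof}

\end{document}
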